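\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\D}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\Av}{\mathbb E}
\newcommand{\Mx}{\mathsf M}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\title[Global solutions to the Born--Infeld--Schr\"odinger equation]{Global weak solutions to the nonlinear Born--Infeld--Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
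We study the Cauchy problem for
\[
i\partial_t\psi=-\dv\left(\frac{\nabla\psi}{\sqrt{1-|\nabla\psi|^2}}\right)-\frac{f(|\psi|)}{|\psi|}\psi\quad\text{in }\RN,
\]
with no restriction on the size of the data or on the sign and growth of $f$ at infinity. For $N=1$ and $f$ at least cubic at the origin, every datum of finite energy generates a global weak solution. Thus the Born--Infeld operator arrests the collapse caused by $L^2$-critical and supercritical nonlinearities. For $N\ge2$ and radial data we obtain global solutions up to a singular constraint force. The main point is the strong convergence of the gradients of approximate solutions, which follows from a conservation law with nonnegative flux attached to a Riccati equation in the unit disk. For supercritical powers on the line we also count the normalized solutions and prove that the one with the larger frequency is orbitally stable.
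\end{abstract}
\maketitle

\section{Introduction}

For the Schr\"odinger equation $i\partial_t\psi=-\Delta\psi-|\psi|^{p-2}\psi$ with $p\ge2+4/N$, solutions with negative energy and finite variance collapse in finite time \cite{Gl}. Born and Infeld \cite{BI} removed the singularities of electrostatics by imposing an upper bound on the field. The same idea leads to the problem
\begin{equation}\label{eq}
\begin{cases}
i\partial_t\psi=-\dv A(\nabla\psi)-g(\psi)\quad\text{in }(0,\infty)\times\RN,\\
\psi(0)=\psi_0,
\end{cases}
\end{equation}
where $A(\xi)=\xi/\sqrt{1-|\xi|^2}$ and $g(z)=f(|z|)z/|z|$.

Mederski and Zeng \cite{MZ} wrote down \eqref{eq} as a formal motivation for the normalized problem
\begin{equation}\label{stat}
-\dv A(\nabla u)+\mu u=g(u),\qquad\int_{\RN}|u|^2\,dx=2m^2,\qquad\mu>0,
\end{equation}
which describes its standing waves $e^{i\mu t}u$. For $N\ge3$ they showed that the energy is bounded from below on each mass sphere, however fast $f$ grows, and they found the mass thresholds for action and energy ground states. Further results on the stationary equation are in \cite{BMP,BIM,Luo,MZ2}. The lower bound suggests that nothing can collapse, so that every datum of finite energy should give rise to a global solution. This is the question addressed here.

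For a semilinear equation, a bound on the energy yields global weak solutions by weak compactness. This fails for \eqref{eq} for two reasons. First, the equation is nonlinear in $\nabla\psi$, and the gradients of approximate solutions may oscillate. The factor $i$ makes the monotonicity of $A$ useless against this. Second, the energy density is bounded while $A$ is not, so the flux $A(\nabla\psi)$ may concentrate where $|\nabla\psi|$ approaches one. Concentration is already the main difficulty in the electrostatic problem \cite{BIMM}. The general theory of quasilinear Schr\"odinger equations gives local solutions for smooth data \cite{KPV,MMT} and global solutions for small data \cite{IT}. It does not reach large data of finite energy.

We use the following assumptions:
\begin{enumerate}[label={\rm (F\arabic*)}]
\item\label{F1} $f\in\mathcal C^1([0,\infty))$ and $f(0)=0$;
\item\label{F2} $|f'(s)|\le Cs^2$ for $0\le s\le1$.
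\end{enumerate}
Nothing is required at infinity. Both hold for $f(s)=s^{p-1}$ with $p\ge4$, which for $N=1$ includes all $L^2$-critical and supercritical powers, and for $f(s)=s^3e^{s^2}$.

\subsection{Functional framework}
Let $F(s)=\int_0^sf$, $j(\xi)=1-\sqrt{1-|\xi|^2}$ and
\begin{gather*}
\D:=\{\psi\in H^1(\RN;\C):\|\nabla\psi\|_\infty\le1\},\\
\Psi(\psi):=\int_{\RN}j(\nabla\psi)\,dx,\qquad
\cE(\psi):=\Psi(\psi)-\int_{\RN}F(|\psi|)\,dx .
\end{gather*}
A $1$-Lipschitz function is at least half of its maximum on a ball whose radius is half of that maximum. Hence, as in \cite[Lemma A.1]{MZ},
\begin{equation}\label{sup}
\|\psi\|_\infty^{N+2}\le C\|\psi\|_2^2\qquad\text{for }\psi\in\D .
\end{equation}
A {\em weak solution} of \eqref{eq} is a function $\psi\in\mathcal C([0,\infty);L^2(\RN))$ with values in $\D$ such that $\psi(0)=\psi_0$, $|\nabla\psi|<1$ a.e., $A(\nabla\psi)\in L^1_{\rm loc}([0,\infty)\times\RN)$, and the equation holds in the sense of distributions. We call it {\em admissible} if
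\begin{equation}\label{adm}
\|\psi(t)\|_2=\|\psi_0\|_2,\qquad\cE(\psi(t))\le\cE(\psi_0)\qquad\text{for every }t\ge0 .
\end{equation}

\subsection{Main results}

\begin{theorem}\label{thmA}
Let $N=1$ and assume \ref{F1}--\ref{F2}. For every $\psi_0\in\D$, problem \eqref{eq} has a global admissible weak solution $\psi$. Moreover, for all $T,R>0$,
\begin{equation}\label{smooth}
\lim_{h\to0^+}\frac1h\int_0^T\!\!\int_{-R}^R|\psi_x(t,x+h)-\psi_x(t,x)|^2\,dx\,dt=0 .
\end{equation}
\end{theorem}

No smallness, symmetry or extra regularity is assumed, and the graph of $\psi_0$ may contain light segments. Estimate \eqref{smooth} is a local gain of half a derivative, as for the linear Schr\"odinger equation.

The solution is a limit of solutions $\psi^\eps$ of the viscous problem \eqref{visc} below. In higher dimensions we can still exclude oscillations, provided that the data are radial.

\begin{theorem}\label{thmB}
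Let $N\ge2$, assume \ref{F1}, and let $\psi_0\in\D$ be radial. There are a radial $\psi:[0,\infty)\to\D$ satisfying \eqref{adm} and a sequence $\eps\to0$ such that:
\begin{enumerate}[label={\rm (\roman*)}]
\item $\psi^\eps(t)\to\psi(t)$ in $L^2(\RN)$ for every $t\ge0$, and $\nabla\psi^\eps\to\nabla\psi$ strongly in $L^2_{\rm loc}([0,\infty)\times\RN)$;
\item $|\nabla\psi|<1$ a.e., $A(\nabla\psi)\in L^1_{\rm loc}([0,\infty)\times\RN)$, and
\[
i\partial_t\psi=-\dv\big(A(\nabla\psi)+\Sigma\big)-g(\psi)
\]
holds with datum $\psi_0$ against test functions in $\mathcal C_c^\infty([0,\infty)\times\RN)$, where $\Sigma$ is a Radon measure;
\item there is an at most countable set $\cT\subset[0,\infty)$ such that $\psi$ is continuous in $L^2(\RN)$ at every $t\notin\cT$, and $\Sigma$ is concentrated on the union of $\cT\times\RN$ and the Lebesgue null set where
\begin{equation}\label{light}
\limsup_{h\to0^+}h^{-1}|\psi(t,|x|+h)-\psi(t,|x|)|=1 .
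\end{equation}
\end{enumerate}
\end{theorem}

Thus, apart from countably many instants, $\Sigma$ acts only where the gradient constraint is saturated. Theorem \ref{thmB} is weaker than Theorem \ref{thmA}: we do not prove that $\Sigma=0$, or that $\cT$, which might contain $t=0$, is empty. Uniqueness is left open in all dimensions, and so is the nonradial problem for $N\ge2$.

The last result links the flow to the normalized problem. By a solution of \eqref{stat} we mean here a real-valued $u\in H^1\cap\mathcal C^2$ with $|u'|<1$.

\begin{theorem}\label{thmC}
Let $N=1$ and $f(s)=s^{p-1}$ with $p>6$. There is $c_*>0$ such that, up to sign and translations, \eqref{stat} has no solution if $m^2<c_*$, one if $m^2=c_*$ and exactly two if $m^2>c_*$. In the last case the solution $u$ with the larger frequency is orbitally stable: for every $\eta>0$ there is $\delta>0$ such that each admissible weak solution with $\|\psi_0-u\|_{H^1}<\delta$ satisfies
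\[
\sup_{t\ge0}\ \inf_{\vartheta,x_0\in\R}\|\psi(t)-e^{i\vartheta}u(\cdot-x_0)\|_{H^1}<\eta .
\]
\end{theorem}

We now outline the method. For $N=1$ and $f=0$, the derivative $\psi_x$ solves an integrable equation of Wadati--Konno--Ichikawa type \cite{WKI}, and the graph of $\psi$ moves by the binormal flow in Minkowski space. A nonlinearity $f$ or a dimension $N\ge2$ takes us out of this setting, and we do not use integrability as such. We keep only the Riccati equation of the spectral problem, a Lorentzian version of the bicycle equation of \cite{BLPT}. Its solution is a nonlinear average of the gradient at a scale $1/\lambda$, and it is continuous under weak convergence. We attach to it a conservation law whose flux is nonnegative and controls the hyperbolic distance between the gradient and its average. Letting first $\eps\to0$ and then $\lambda\to\infty$, the terms of order $\lambda^2$ exclude oscillations. On the line, the terms of order $\lambda$ exclude concentration.

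The idea of getting local smoothing from a conservation law with a spectral parameter is due to Killip and Vi\c{s}an \cite{KV}, see also \cite{HKV}, for exactly integrable semilinear equations. For the Euclidean binormal flow, Jerrard and Smets \cite{JS} constructed global generalized solutions, which record oscillations in a varifold instead of excluding them. We also use an interaction Morawetz estimate in the spirit of \cite{PV}, the generalized Young measures of \cite{DM} and the stability argument of \cite{CL}.

Section \ref{sec visc} contains the a priori estimates. The conservation law is derived in Section \ref{sec law}, and the theorems are proved in Section \ref{sec proofs}. The viscous problem is solved in Appendix \ref{app}.

\smallskip
\noindent{\bf Notation.} For $\zeta,v\in\C$ we write $\zeta\cdot v=\Re(\bar\zeta v)$. The real scalar product of $L^2$ is $\langle\cdot,\cdot\rangle_2$, and $\Mx$ is the Hardy--Littlewood maximal operator in the space variable. Constants may depend on $N$, $f$, $\psi_0$ and the time $T$.

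\section{The viscous approximation}\label{sec visc}

We assume \ref{F1} from now on. If $N\ge2$, all functions are radial and are regarded as functions of $r\in I:=(0,\infty)$. If $N=1$, then $r=x\in I:=\R$. We put
\begin{gather*}
v=\psi_r,\qquad w=(1-|v|^2)^{-1/2},\qquad\sigma=wv,\\
\rho=w+\frac1w-2,\qquad\beta=\frac{N-1}r .
\end{gather*}
Then $\dv A(\nabla\psi)=\sigma_r+\beta\sigma$ and $v\cdot\sigma_r=w_r$. The function $\rho$ is a power series in $|v|^2$ with nonnegative coefficients, so it is convex in $v$. Since $\rho\ge w/4$ for $w\ge2$,
\begin{equation}\label{rho}
w\le C(1+\rho),\qquad|\sigma|\le C(|v|+\rho).
\end{equation}
Let $S$ be the bound given by \eqref{sup} for $\|\psi\|_2\le\|\psi_0\|_2+1$. We modify $f$ on $(S,\infty)$ so that $g$ is globally Lipschitz. This does not affect any function with $|\psi|\le S$.

\begin{lemma}\label{lem visc}
For $0<\eps<1$ there is $\psi^\eps\in H^1_{\rm loc}([0,\infty);L^2)$ with values in $\D$ such that $\psi^\eps(0)=\psi_0$, $A(\nabla\psi^\eps)\in L^2_{\rm loc}([0,\infty);H^1)$,
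\begin{equation}\label{visc}
(\eps-i)\psi^\eps_t=\dv A(\nabla\psi^\eps)+g(\psi^\eps),
\end{equation}
and $\cE(\psi^\eps(t))+\eps\int_0^t\|\psi^\eps_t\|_2^2=\cE(\psi_0)$ for all $t\ge0$.
\end{lemma}

The proof is in Appendix \ref{app}. With $e^\eps:=-i\eps\psi_t^\eps$, equation \eqref{visc} reads
\begin{equation}\label{visc2}
\psi_t=i(\sigma_r+\beta\sigma)+ig(\psi)+e .
\end{equation}

\begin{lemma}\label{lem apriori}
There are a sequence $\eps\to0$ and $\psi:[0,\infty)\to\D$ satisfying \eqref{adm} such that $\psi^\eps(t)\to\psi(t)$ in $L^2\cap L^\infty$ for every $t\ge0$. For every $T>0$ and all small $\eps$:
\begin{enumerate}[label={\rm (\roman*)}]
\item $\|\psi^\eps(t)\|_\infty\le S$ and $\|\psi^\eps(t)\|_{H^1}\le C$ on $[0,T]$, and $e^\eps\to0$ in $L^2((0,T)\times\RN)$;
\item $\int_0^T\!\int_{B_{3R}}\rho^\eps\le CR$ for $R\ge1$, and
\[
\gamma(R):=\limsup_{\eps\to0}\frac1R\int_0^T\!\!\int_{B_{3R}}\big(\rho^\eps+|v^\eps|^2\big)\to0\qquad\text{as }R\to\infty;
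\]
\item if $N=1$, then $\int_0^T\!\int_\R|\psi^\eps|^2\rho^\eps\le C$.
\end{enumerate}
The integral bounds in {\rm(ii)} and {\rm(iii)} hold for $\psi$ as well. In particular, $|v|<1$ a.e.
\end{lemma}

\begin{proof}
We omit the index $\eps$. From \eqref{visc2},
\begin{equation}\label{mass}
\tfrac12\partial_t|\psi|^2+\dv\Im\big(\bar\psi A(\nabla\psi)\big)=\psi\cdot e .
\end{equation}
Hence $\big|\|\psi(t)\|_2-\|\psi_0\|_2\big|\le\sqrt{\eps t}\,(\eps\int_0^t\|\psi_t\|_2^2)^{1/2}$. The energy identity gives $\Psi(\psi(t))+\eps\int_0^t\|\psi_t\|_2^2\le C+C\|\psi(t)\|_2^2$. These two inequalities and $\Psi\ge\frac12\|\nabla\psi\|_2^2$ prove (i), and show that $\|\psi^\eps(t)\|_2\to\|\psi_0\|_2$.

For a real weight $\omega(r)$ put $\omega_1=\omega'+\beta\omega$ and $\mathcal P_\omega=\frac12\int\omega\Im(\bar\psi v)\,dx$. Then $\frac d{dt}\mathcal P_\omega=\Im\int\bar\psi_t(\omega v+\frac12\omega_1\psi)\,dx$. Inserting \eqref{visc2} and integrating by parts, we get
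\begin{equation}\label{mor}
\begin{split}
\frac d{dt}\mathcal P_\omega={}&\int\Big(\omega'w|v|^2+\frac{\omega_1}2\rho+\frac{\omega_1'}2\,\psi\cdot\sigma+\omega_1\big(F(|\psi|)-\tfrac12|\psi|f(|\psi|)\big)\Big)dx\\
&+\Im\int\bar e\,\big(\omega v+\tfrac12\omega_1\psi\big)\,dx .
\end{split}
\end{equation}
Take $\omega=r/\sqrt{R^2+r^2}$. Then $\omega'\ge0$, $0<\omega_1\le N/R$, $|\omega_1'|\le C\omega_1/R$, and $\omega_1\ge c/R$ on $B_{3R}$. For large $R$, by \eqref{rho} and (i), the third term is absorbed by the second up to $C/R$. Therefore
\begin{equation}\label{mor2}
\frac1R\int_0^T\!\!\int_{B_{3R}}\rho\le C\Big(\sup_{[0,T]}\|\omega\psi\|_2+\frac1R+\|e\|_{L^2_{t,x}}\Big),
\end{equation}
which gives the first bound in (ii).

For $N=1$ take $\omega(t,x)=\int_{-\infty}^x|\psi|^2$. By \eqref{mass}, the time dependence of $\omega$ adds $-\int w\Im(\bar\psi v)^2+O(\|e\|_2)$ to \eqref{mor}. The negative term is dominated by $\int\omega'w|v|^2=\int w|\psi|^2|v|^2$. Also $\frac12\omega''\psi\cdot\sigma=w(\psi\cdot v)^2\ge0$. This proves (iii).

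Testing \eqref{mass} with a cutoff and using \eqref{rho}, we find
\[
\sup_{[0,T]}\int_{|x|>2R}|\psi|^2\le\int_{|x|>R}|\psi_0|^2+\frac CR\Big(1+\int_0^T\!\!\int_{B_{2R}\setminus B_R}|\psi|\rho\Big)+C\|e\|_{L^2_{t,x}} .
\]
The double integral is at most $C\sqrt R$. For $N=1$ this follows from (ii), (iii) and the Cauchy--Schwarz inequality. For $N\ge2$ it follows from (ii) and the radial bound $|\psi|\le Cr^{-1/2}$, $r\ge1$. So the mass does not escape to infinity as $\eps\to0$, and \eqref{mor2} gives $\gamma(R)\to0$.

By (ii) and \eqref{visc2}, the functions $t\mapsto\int\psi^\eps\phi\,dx$ have bounded variation, uniformly in $\eps$, for every test function $\phi$. Helly's theorem, the Lipschitz bound and the tail estimate give a sequence along which $\psi^\eps(t)$ converges in $L^2\cap L^\infty$ for every $t$. The remaining claims follow from the convexity of $j$ and $\rho$.
\end{proof}

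From now on $\eps\to0$ along this sequence.

\section{A conservation law at frequency $\lambda$}\label{sec law}

\subsection{The Riccati equation}
For $|\zeta|<1$ and $|v|\le1$ set
\begin{gather*}
q(\zeta,v)=v-2\zeta+\bar v\zeta^2,\qquad
\ell(\zeta,v)=1+|\zeta|^2-2\zeta\cdot v=|\zeta-v|^2+1-|v|^2,\\
\nu(\zeta)=\frac2{1-|\zeta|^2},\qquad V(\zeta)=\frac{2\zeta}{1+|\zeta|^2},\qquad\zeta_*(v)=\frac v{1+\sqrt{1-|v|^2}} .
\end{gather*}
Then $V(\zeta_*(v))=v$ and $q(\zeta,V(\zeta))=0$. Since $q=\bar v(\zeta-v)^2+(v-2\zeta)(1-|v|^2)$, we have $|q|\le3\ell$.

Let $\lambda\ge1$ and $\kappa(r)=\lambda r^{(N-1)/2}$, so that $2\kappa'=\beta\kappa$, and $\kappa=\lambda$ for $N=1$. Given $\psi\in\D$ and $a<b$ in $I$, define $y=y(\cdot\,;b)$ to the left of $b$ and $z=z(\cdot\,;a)$ to the right of $a$ by
\begin{equation}\label{ric}
y'=-\kappa q(y,v),\quad y(b)=0,\qquad\qquad z'=\kappa q(z,v),\quad z(a)=0 .
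\end{equation}
A direct computation gives, with $\nu=\nu(y)$ and $\ell=\ell(y,v)$,
\begin{equation}\label{nu}
\nu'=\kappa\big(\nu(\nu-1)\ell-2\big)\ge\kappa\big(\tfrac12\nu^2\ell-2\big).
\end{equation}
The same holds for $z$ with the direction reversed. Hence $y$ and $z$ stay in the open disk, and $\nu(y),\nu(z)\le2+2\int_a^b\kappa$ on $[a,b]$.

\begin{lemma}\label{lem ric}
\begin{enumerate}[label={\rm (\roman*)}]
\item If $\psi_k\in\D$ and $\psi_k\to\psi$ uniformly on $[a,b]$, then $y_k\to y$ and $z_k\to z$ uniformly on $[a,b]$.
\item If $r\in(a,b)$ is a Lebesgue point of $v$, then $y(r),z(r)\to\zeta_*(v(r))$ as $\lambda\to\infty$, uniformly for $a$ and $b$ bounded away from $r$.
\item If $N=1$, then $|y|,|z|\le C\Mx v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $y_k$ and $z_k$ are equi-Lipschitz, $v_k$ converges weakly$^*$, and $q$ is real-affine in $v$.

(ii) Put $v_0=v(r)$ and $\zeta_0=\zeta_*(v_0)$. Along subsequences, $s\mapsto y(r+s/\kappa(r))$ converges to a solution of $y'=-q(y,v_0)$ on $\R$ with $|y|\le1$. If $|v_0|<1$, then $u=(y-\zeta_0)/(1-\bar\zeta_0y)$ is bounded and $u'=2\sqrt{1-|v_0|^2}\,u$, so $u\equiv0$. If $|v_0|=1$, then $u=1-\bar v_0y$ satisfies $u'=u^2$. Unless $u\equiv0$, we get $(1/u)'=-1$, which contradicts $\Re(1/u)\ge1/2$. The proof for $z$ is the same.

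(iii) From $|y|'\ge2\lambda(|y|-|v|)$ we get $|y(x)|\le\int_0^\infty2\lambda e^{-2\lambda s}|v(x+s)|\,ds$, and similarly for $z$.
\end{proof}

The next lemma says that $\nu(y)$ is large only where the graph is close to a light segment.

\begin{lemma}\label{lem seg}
Let $N=1$, $\psi\in\D$ and $|\psi|\le S$. If $\nu_0:=\nu(y(x))\ge1000$, then $h:=\nu_0/(4\lambda)\le4S$ and
\begin{equation}\label{dom}
\nu_0\le C\Big(\frac1h\int_x^{x+h}\sqrt\rho\Big)^2,\qquad
\nu_0|\psi(x)|^2\le C\Big(\frac1h\int_x^{x+h}\sqrt\rho\,|\psi|\Big)^2 .
\end{equation}
In particular, $\nu(y)\le L\lambda$ everywhere, with $L=1000+16S$.
\end{lemma}

\begin{proof}
By \eqref{nu}, $\nu\ge\nu_0/2>2$ on $[x,x+h]\cap[x,b]$, so $x+h<b$. Integrating $(1/\nu)'\le\lambda(2\nu^{-2}-\ell/2)$ gives $\lambda\int_x^{x+h}\ell\le6/\nu_0$. Thus the mean of $\ell$ over $[x,x+h]$ is at most $24/\nu_0^2$. Hence the mean of $|v-y|$ is at most $5/\nu_0$, and by $|q|\le3\ell$ the oscillation of $y$ is at most $18/\nu_0$. Therefore
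\[
|\psi(x+s)-\psi(x)-s\,y(x)|\le h/40\quad\text{for }0\le s\le h,\qquad|y(x)|\ge0.99 .
\]
This gives $h\le4S$. It also shows that $|\psi(x+s)|\ge h/10$, and hence $|\psi(x)|\le11|\psi(x+s)|$, for $s$ outside an interval of length $h/3$. Since $w^{-2}\le\ell$, Chebyshev's inequality gives $w\ge\nu_0/10$, and hence $\rho\ge\nu_0/40$, outside a set of measure $h/3$. Both properties hold on a set of measure at least $h/3$, which proves \eqref{dom}.
\end{proof}

\subsection{The flux}
For $|\zeta|,|v|<1$, with $\nu=\nu(\zeta)$ and $\ell=\ell(\zeta,v)$, define
\begin{gather*}
J(\zeta,v)=w\big(2(1-\zeta\cdot v)^2+|v|^2(1-|\zeta|^2)\big),\\
\Phi(\zeta,v)=J-4+\nu(\nu-1)\ell,\qquad Z(\zeta,v)=\zeta\cdot\sigma-\nu+2 .
\end{gather*}
By \eqref{nu}, $J-2$ and $\Phi$ differ by a derivative along $y$:
\begin{equation}\label{JPhi}
\kappa\big(J(y,v)-2\big)=\kappa\,\Phi(y,v)-\nu(y)' .
\end{equation}

\begin{lemma}\label{lem flux}
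We have $|J-2|\le C(\rho+|v|^2+|\zeta|^2)$ and
\[
\Phi\ge|v-V(\zeta)|^2,\qquad w\le2\nu(1+\Phi),\qquad|Z|\le\nu\big(\Phi+\sqrt\Phi\big).
\]
\end{lemma}

\begin{proof}
The first bound is immediate, separating the cases $w\le2$ and $w\ge2$. Put
\[
\Gamma:=\tfrac12w\nu\ell=w(\nu-1)\big(1-v\cdot V(\zeta)\big).
\]
This is the hyperbolic cosine of the distance from $\zeta$ to $\zeta_*(v)$ in the Poincar\'e disk. Since $1-|V|^2=(\nu-1)^{-2}$,
\[
1-v\cdot V=\tfrac12|v-V|^2+\tfrac12\big(w^{-2}+(\nu-1)^{-2}\big),
\]
and so $\Gamma-1\ge\frac12w(\nu-1)|v-V|^2$. Next, $1-\zeta\cdot v=(w+\Gamma)/(w\nu)$. Substituting this, we obtain
\begin{align*}
\frac w2\,\Phi&=\frac{(w+\Gamma)^2}{\nu^2}+\frac{w^2-1}\nu-2w+(\nu-1)\Gamma\\
&=(1+\nu)\Big(\frac{w+1}\nu-1\Big)^2+(\Gamma-1)\Big(\nu-1+\frac{2w+\Gamma+1}{\nu^2}\Big),\\
Z&=(w+1-\nu)\Big(1-\frac1\nu\Big)-\frac{\Gamma-1}\nu .
\end{align*}
Hence $\Phi\ge(\nu-1)^2|v-V|^2\ge|v-V|^2$ and $\Gamma-1\le\nu^2\Phi/4$. Moreover, $\Delta:=|w+1-\nu|$ satisfies $\Delta^2\le\frac12w\nu\Phi\le\frac12(\nu+\Delta)\nu\Phi$, so $\Delta\le\frac12\nu\Phi+\nu\sqrt\Phi$. The bounds on $w\le\nu+\Delta$ and on $Z$ follow.
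\end{proof}

\subsection{The conservation law}
On $[a,b]$ put
\begin{gather*}
D=1-y\bar z,\qquad P=\frac yD,\qquad Q=\frac{\bar z}D,\qquad E=E_1+iE_2=\frac{1+y\bar z}D,\\
G=Q-\bar P,\qquad H=Q+\bar P,\qquad\cA=wE_1-\Re(H\sigma),\qquad\cB=\frac{E_1}w .
\end{gather*}
We have $E_1=(1-|y|^2|z|^2)/|D|^2>0$ and $H=\big(\bar y(1-|z|^2)+\bar z(1-|y|^2)\big)/|D|^2$. Therefore
\[
\cA=\frac w{|D|^2}\Big(\frac{\ell(y,v)}{\nu(z)}+\frac{\ell(z,v)}{\nu(y)}\Big)>0 .
\]
Also $\Re(G\sigma)=w\Re\big((\bar zv-y\bar v)/D\big)$ and $|\bar zv-y\bar v|\le|y-v|+|z-v|$. Together with $|D|\ge1-|y|$ this gives
\begin{equation}\label{Gbound}
|G|\le2\nu(y),\qquad|\Re(G\sigma)|^2\le2w\max\{\nu(y),\nu(z)\}\,\cA .
\end{equation}
Note that $G=0$ if $y=z$. The quantity to be differentiated in time is
\[
\Theta:=\Im\int_a^b\kappa\,\bar vy\,dr .
\]
We average over the endpoints. Let $\chi,\eta\ge0$ be Lipschitz functions with compact supports in $I$, that of $\chi$ lying to the left of that of $\eta$. Write $\Av[\,\cdot\,]=\iint(\cdot)\,\chi(a)\eta(b)\,da\,db$.

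\begin{lemma}\label{lem law}
For fixed $\lambda,\chi,\eta$ and $T$, the solutions $\psi^\eps$ satisfy, as $\eps\to0$,
\begin{equation}\label{law}
\Av[\Theta(T)-\Theta(0)]=\int_0^T\Av\big[\mathcal J_a-\mathcal J_b+\mathcal I\big]\,dt+o(1),
\end{equation}
where
\begin{align*}
\mathcal J_a&=\kappa^2\big(J(y,v)-2\big)+(\kappa\,y\cdot\sigma)'\qquad\text{at }r=a,\\
\mathcal J_b&=\kappa^2\big(J(z,v)-2\big)-(\kappa\,z\cdot\sigma)'\qquad\text{at }r=b,\\
\mathcal I&=\int_a^b\Big(\beta\kappa^2(\cA+\cB-2)+(\kappa''-\beta\kappa')\Re(G\sigma)+\kappa\Re\big(G\,g(\psi)_r\big)\Big)dr .
\end{align*}
\end{lemma}

\begin{proof}
{\it Step 1: the variation of $\Theta$.} By \eqref{ric}, $D'=\kappa(v\bar z-\bar vy)D$, and then
\[
P'=\kappa(2P-vE),\qquad Q'=\kappa(\bar vE-2Q),\qquad E'=2\kappa(\bar vP-vQ).
\]
Consequently,
\begin{equation}\label{GH}
G'=2\kappa(\bar vE_1-H),\qquad H'=2\kappa(i\bar vE_2-G),\qquad E_1'=-2\kappa\Re(vG).
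\end{equation}
At $r=a$ we have $H=-G=\bar y$ and $E=1$. At $r=b$ we have $H=G=\bar z$ and $E=1$.

Let $\psi$ depend smoothly on a parameter, with a Lipschitz derivative $X=\dot\psi$. Then
\[
\dot y'=2\kappa(1-\bar vy)\dot y-\kappa(\dot v+y^2\dot{\bar v}),\qquad Q'=\kappa\bar v-2\kappa(1-\bar vy)Q,
\]
so that $(Q\dot y)'=\kappa\bar v\dot y-\kappa Q(\dot v+y^2\dot{\bar v})$. Since $Q(a)=\dot y(b)=0$ and $y+y^2Q=P$,
\begin{equation}\label{var}
\dot\Theta=\Im\int_a^b\kappa GX'\,dr=\big[\Im(\kappa GX)\big]_a^b-\Im\int_a^b(\kappa G)'X\,dr=:\mathcal L(X).
\end{equation}
After averaging, $X\mapsto\Av[\mathcal L(X)]$ is given by a compactly supported kernel, which is bounded for fixed $\lambda$. Mollification of $\psi^\eps$ in time preserves $|v|\le1$, and the kernels converge a.e. by Lemma \ref{lem ric}(i). Hence $\frac d{dt}\Av[\Theta]=\Av[\mathcal L(\psi_t^\eps)]$. We insert \eqref{visc2}. The term $e^\eps$ contributes $o(1)$, and the term $ig(\psi)$ gives the last term of $\mathcal I$.

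{\it Step 2: the term $X=iY$ with $Y=\sigma'+\beta\sigma$.} For a.e. $t$ we have $\sigma\in H^1_{\rm loc}(I)$. By \eqref{GH}, $wE_1'=-2\kappa\Re(G\sigma)=\Re(H'\sigma)$. Using also $v\cdot\sigma'=w'$, we get
\[
\Re(G'\sigma')=2\kappa\cA',\qquad\Re(G'\sigma)=2\kappa(\cA-\cB).
\]
Together with $2\kappa'=\beta\kappa$ this yields
\[
\Re\big((\kappa G)'Y\big)=\big(\kappa'\Re(G\sigma)+2\kappa^2\cA\big)'-\beta\kappa^2(\cA+\cB)-(\kappa''-\beta\kappa')\Re(G\sigma).
\]
The boundary terms of $\mathcal L(iY)$ at $r=a$ therefore add up to
\begin{align*}
&\kappa\,y\cdot Y-\kappa'y\cdot\sigma+2\kappa^2(w-y\cdot\sigma)\\
&\qquad=(\kappa\,y\cdot\sigma)'+\kappa^2\big(q(y,v)\cdot\sigma+2w-2y\cdot\sigma\big)=(\kappa\,y\cdot\sigma)'+\kappa^2J(y,v).
\end{align*}
In the last step we used $\Re((\bar vy)^2)=2(y\cdot v)^2-|v|^2|y|^2$. In the same way, the boundary terms at $r=b$ add up to $(\kappa\,z\cdot\sigma)'-\kappa^2J(z,v)$. Finally, the constants subtracted in $\mathcal J_a$, $\mathcal J_b$ and $\mathcal I$ cancel, because $(\kappa^2)'=\beta\kappa^2$.
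\end{proof}

Below we always take $\eta(b)=R^{-1}\eta_1(b/R)$, where $\eta_1$ is a fixed smooth probability density supported in $(2,3)$.

\section{Proofs of the main results}\label{sec proofs}

Quantities without the index $\eps$ now refer to the limit $\psi$ of Lemma \ref{lem apriori}. By Lemma \ref{lem ric}(i), for fixed $\lambda,a,b$ and every $t$, the functions $y^\eps,z^\eps,\nu(y^\eps),G^\eps$ converge uniformly on $[a,b]$, with bounds independent of $t$ and $\eps$. In particular, $\Theta^\eps(t)\to\Theta(t)$.

\subsection{The problem on the line}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $L$ be as in Lemma \ref{lem seg}, and put $\chi_0(x)=e^{-|x|/(4L)}$. By Lemma \ref{lem apriori}(ii) and \eqref{rho},
\begin{equation}\label{chiw}
\int_0^T\!\!\int\chi_0w^\eps\le C,\qquad\int_0^T\!\!\int\chi_0\rho\le C .
\end{equation}
Choose $R=R(\lambda)\ge\lambda^2$ with $\gamma(R)\le\lambda^{-2}$. Let $\chi(x)=\chi_0(x)\theta(x/R)$, where $0\le\theta\le1$ is a smooth cutoff supported in $[-1,1]$ and equal to one on $[-\frac12,\frac12]$. Set
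\[
\mathcal F^\eps_\lambda:=\lambda\int_0^T\Av\big[\Phi(y^\eps,v^\eps)\big|_{r=a}\big]\,dt .
\]
We claim that
\begin{equation}\label{key}
\lim_{\lambda\to\infty}\limsup_{\eps\to0}\mathcal F^\eps_\lambda=0 .
\end{equation}

{\it Step 1: the basic inequality.} By \eqref{JPhi}, $\mathcal J_a=\lambda^2\Phi+\lambda Z'$. We have $|\chi'|\le\chi/(4L)+C\chi_0/R$. Lemmas \ref{lem seg} and \ref{lem flux} give $|Z|\le2L\lambda\Phi+\nu^2/\lambda$, and clearly $|Z|\le w+\nu$. Integrating by parts in $a$ and using \eqref{chiw}, we obtain
\[
\frac1\lambda\int_0^T\Av[\mathcal J_a]\,dt\ge\frac12\mathcal F^\eps_\lambda-\frac C\lambda\int_0^T\Av\big[\nu(y^\eps(a))^2\big]\,dt-\frac{C\lambda}R .
\]
At the right endpoint we integrate by parts in $b$. By Lemmas \ref{lem flux} and \ref{lem ric}(iii) and the maximal theorem,
\[
\limsup_{\eps\to0}\frac1\lambda\int_0^T\Av[\mathcal J_b]\,dt\le C\lambda\Big(\gamma(R)+\frac1R\Big)\le\frac C\lambda .
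\]
By \ref{F2}, $|g(\psi^\eps)_x|\le C|\psi^\eps|^2$. Hence \eqref{law} gives
\begin{equation}\label{basic}
\begin{split}
\limsup_{\eps\to0}\mathcal F^\eps_\lambda\le{}&\frac C\lambda+\frac C\lambda\Av\big[|\Theta(0)|+|\Theta(T)|\big]\\
&+C\int_0^T\Av\Big[\frac{\nu(y(a))^2}\lambda+\int_a^b|G||\psi|^2\,dx\Big]dt .
\end{split}
\end{equation}

{\it Step 2: the limit $\lambda\to\infty$.} The right-hand side of \eqref{basic} involves only the limit $\psi$. We write $b=Rb'$, bound $\chi$ by $\chi_0$, and apply dominated convergence in all the variables. The pointwise limits come from Lemma \ref{lem ric}(ii).

First, $|\Theta|/\lambda\le\int_a^b|\Im(\bar vy)|$. For each fixed time the integrand tends to zero a.e., because $\bar v\zeta_*(v)$ is real. It is bounded by $C|v|\Mx v\in L^1(\R)$.

Second, $|v|<1$ for a.e. $(t,x)$, and at such points $\nu(y)^2/\lambda\to0$ and $G\to0$. By \eqref{Gbound} and Lemma \ref{lem seg},
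\begin{align*}
\chi_0\frac{\nu(y)^2}\lambda&\le L\chi_0\nu(y)\le C\chi_0+C\big(\Mx\sqrt{\chi_0\rho}\,\big)^2,\\
|G||\psi|^2&\le C|\psi|^2+C\big(\Mx(\sqrt\rho\,|\psi|)\big)^2 .
\end{align*}
In the first line we used that $\chi_0$ varies by a bounded factor on intervals of length $4S$. Both majorants are in $L^1((0,T)\times\R)$, by \eqref{chiw}, Lemma \ref{lem apriori}(iii) and the maximal theorem in $L^2$. This proves \eqref{key}.

{\it Step 3: compactness.} Let $U=(0,T)\times(-R_1,R_1)$, and let $\lambda$ be so large that $\chi\ge c>0$ on $(-R_1-1,R_1+1)$. Put $V^\eps_\lambda=\int V(y^\eps(\cdot\,;b))\,\eta(b)\,db$. Lemma \ref{lem flux} gives
\[
\int_U|v^\eps-V^\eps_\lambda|^2\le\frac C\lambda\mathcal F_\lambda^\eps,\qquad
\int_U(w^\eps-2L\lambda)_+\le C\mathcal F_\lambda^\eps .
\]
For fixed $\lambda$, the functions $V_\lambda^\eps$ converge in $L^2(U)$. By \eqref{key}, the first inequality shows that $v^\eps\to v$ in $L^2(U)$. The second shows that the sequence $(w^\eps)$ is equi-integrable on $U$. Since $|v|<1$ a.e., Vitali's theorem gives $A(v^\eps)\to A(v)$ in $L^1(U)$.

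We can now pass to the limit in \eqref{visc2}, integrated over $(0,t)$. It follows that $\psi$ solves the equation, that $\psi(0)=\psi_0$, and that $\psi$ is weakly continuous in $L^2$. By \eqref{adm}, it is strongly continuous and admissible.

Finally, $V$ is $2$-Lipschitz and $|q(\zeta,v)|\le2|v-V(\zeta)|$. Hence $|V(y^\eps)'|\le4\lambda\,\Phi(y^\eps,v^\eps)^{1/2}$, and
\[
\lambda\int_U|v^\eps(t,x+1/\lambda)-v^\eps(t,x)|^2\,dx\,dt\le C\mathcal F^\eps_\lambda .
\]
Letting $\eps\to0$ and then $\lambda\to\infty$ proves \eqref{smooth}.
\end{proof}

\subsection{The radial problem}
Let $N\ge2$. After passing to a subsequence, $w^\eps h(v^\eps)\,dr\,dt$ converges weakly$^*$ on $[0,\infty)\times I$ for every continuous function $h$ on the closed unit disk. Let $\langle wh\rangle(t,r)$ be the density of the absolutely continuous part of the limit. For a.e. $(t,r)$, the map $h\mapsto\langle wh\rangle$ is a finite nonnegative measure on the closed disk, with $\langle1\rangle=1$ and $\langle v\rangle=v(t,r)$.

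Let $\mathfrak w$ be the limit of $w^\eps dr\,dt$, and let $\cT$ be the countable set of times $t$ with $\mathfrak w(\{t\}\times I)>0$. By \eqref{visc2} and the Lipschitz bound, for $t_0\notin\cT$ and $[a,b]\subset I$,
\begin{equation}\label{cont}
\lim_{\delta\to0}\limsup_{\eps\to0}\sup_{|t-t_0|\le\delta}\|\psi^\eps(t)-\psi(t_0)\|_{L^\infty(a,b)}=0 .
\end{equation}
By Lemma \ref{lem ric}(i), the same holds for $y^\eps$ and $z^\eps$. Let $h(y,z,v)\ge0$ be continuous for $|y|,|z|<1$ and $|v|\le1$. By \eqref{cont} and the differentiation of measures, each weak$^*$ limit of $w^\eps h(y^\eps,z^\eps,v^\eps)\,dr\,dt$ has absolutely continuous density $\langle wh(y,z,\cdot)\rangle$. Hence, for continuous $\phi\ge0$,
\begin{equation}\label{lsc}
\liminf_{\eps\to0}\int_0^T\!\!\int_a^b\phi\,w^\eps h(y^\eps,z^\eps,v^\eps)\ge\int_0^T\!\!\int_a^b\phi\,\langle wh(y,z,\cdot)\rangle .
\end{equation}
This applies to $\Phi$, $\cA$ and $\cB$.

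\begin{lemma}\label{lem iso}
For a.e. $(t_0,r_0)$ the following holds. Let $v_0=v(t_0,r_0)$, and let $\cA_*$ and $\cB_*$ be the functions of $v$ obtained from $\cA$ and $\cB$ by setting $y=z=\zeta_*(v_0)$. Then $\langle\cA_*+\cB_*\rangle\ge2$ at $(t_0,r_0)$.
\end{lemma}

\begin{proof}
After multiplying $\psi$ by a constant phase, we may assume that $0\le v_0<1$. With $w_0=(1-v_0^2)^{-1/2}$ we have $\cA_*=w_0w(1-v_0\Re v)$ and $\cB_*=w_0/w$. Put $k=w_0^2v_0(\Re v-v_0)$. Then $\cA_*\cB_*=1-k$, and so
\[
0\le\cB_*(\cA_*-1)^2=\cA_*+\cB_*-2-(\cA_*-2)k .
\]
Since $\langle k\rangle=0$, it suffices to prove that
\begin{equation}\label{iso}
\big\langle(\Re v-v_0)(w-v_0\Re\sigma)\big\rangle=0 .
\end{equation}

Consider the rescaled functions
\[
\varphi_n(t,x)=\delta_n^{-1}\big(\psi^{\eps_n}(t_0+\delta_n^2t,r_0+\delta_nx)-\psi^{\eps_n}(t_0,r_0)\big),
\]
and denote the associated quantities by $v_n,w_n,\sigma_n$. We use the differentiation of measures along parabolic cylinders. For a.e. $(t_0,r_0)$ we can choose $\delta_n,\eps_n\to0$ such that $w_nh(v_n)$ converges weakly$^*$ to the constant $\langle wh\rangle(t_0,r_0)$ for every $h$, and
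\[
\partial_t\varphi_n=i\partial_x\sigma_n+o(1)\qquad\text{in }L^1_{\rm loc}(\R^2).
\]
The limit of $w_n$ has no atoms in time. Therefore, as for \eqref{cont}, a subsequence of $\varphi_n$ converges locally uniformly. The limit has $\partial_x\varphi=v_0$ and $\partial_t\varphi=0$, so it equals $v_0x$.

Let $Y=\Re\varphi_n-v_0x$ and $W=\Im\varphi_n$. Then $Y\to0$ locally uniformly, and the equation gives
\[
Y_tW_x-Y_xW_t=-(w_n-v_0\Re\sigma_n)_x+o(1)\qquad\text{in }L^1_{\rm loc}.
\]
We multiply by $\phi Y$, where $\phi$ is a test function, and integrate. The left-hand side becomes
\[
-\frac12\iint Y^2(\phi_tW_x-\phi_xW_t)=-\frac12\iint\big(Y^2\phi_tW_x+(Y^2\phi_x)_x\Re\sigma_n\big)+o(1),
\]
which tends to zero. The right-hand side is $\iint\phi\,Y_x(w_n-v_0\Re\sigma_n)+o(1)$. This proves \eqref{iso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Fix $T$ and a Lipschitz probability density $\chi$ with compact support in $I$, and let $R$ be large. We divide \eqref{law} by $\lambda^2$, use \eqref{JPhi}, and let first $\eps\to0$ and then $\lambda\to\infty$, with $R$ fixed. On the relevant compact set $\nu(y^\eps),\nu(z^\eps)\le C_R\lambda$, and $w^\eps$ is bounded in $L^1$.

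The following terms disappear in the limit.
\begin{itemize}
\item The left-hand side, because $|\Theta|\le C_R\lambda$.
\item The derivatives $(\kappa\,y\cdot\sigma)'$ and $(\kappa\,z\cdot\sigma)'$, after an integration by parts.
\item The terms $\kappa\,\nu(y)'$ and $\kappa\Re(G\,g(\psi)_r)$. After an integration by parts in the first one, both are controlled by integrals of $\nu(y)/\lambda$. This function is bounded and tends to zero a.e., by Lemma \ref{lem ric}(ii).
\end{itemize}
By \eqref{Gbound}, for every $0<\theta<1$,
\[
\lambda^{-2}|(\kappa''-\beta\kappa')\Re(G\sigma)|\le\theta\beta r^{N-1}\cA+C_{R,\theta}\,w/\lambda .
\]
By Lemmas \ref{lem flux} and \ref{lem ric}(ii) and $|\zeta_*(v)|\le|v|$, the remaining part of $\mathcal J_b$ contributes at most $C\gamma(R)$, with $C$ independent of $R$. Thus
\begin{multline*}
\limsup_{\lambda\to\infty}\limsup_{\eps\to0}\int_0^T\Av\Big[a^{N-1}\Phi(y^\eps,v^\eps)\big|_{r=a}\\
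+\int_a^b\beta r^{N-1}\big((1-\theta)\cA^\eps+\cB^\eps-2\big)dr\Big]dt\le C\gamma(R).
\end{multline*}
By \eqref{lsc}, Fatou's lemma and Lemmas \ref{lem ric}(ii) and \ref{lem iso}, the lower limit of the second term is at least $-C_R\theta$. Letting $\theta\to0$, we obtain
\begin{equation}\label{keyrad}
\limsup_{\lambda\to\infty}\limsup_{\eps\to0}\int_0^T\Av\big[a^{N-1}\Phi(y^\eps,v^\eps)\big|_{r=a}\big]dt\le C\gamma(R).
\end{equation}

We apply \eqref{lsc} and Fatou's lemma once more, and then let $R\to\infty$. This gives $\langle\Phi(\zeta_*(v(t,r)),\cdot)\rangle=0$ for a.e. $(t,r)$. By Lemma \ref{lem flux}, the function $\Phi(\zeta,\cdot)/w$, which is continuous on the closed disk, can vanish only at $V(\zeta)$. So the measure $h\mapsto\langle wh\rangle$ is a multiple of the Dirac mass at $v(t,r)$. Since $\langle1\rangle=1$, we get $\langle wh\rangle=w\,h(v)$ a.e. In particular $\langle|v|^2\rangle=|v|^2$, which proves (i). Also $\langle\sigma\rangle=A(v)$, so $A(\nabla\psi^\eps)$ converges weakly$^*$, along a subsequence, to $A(\nabla\psi)+\Sigma$ with $\Sigma$ singular. This proves (ii).

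The continuity in (iii) follows from \eqref{cont} and the conservation of mass. By symmetry, $\Sigma$ does not charge $\{x=0\}$. Let $\mathfrak w_s$ be the singular part of $\mathfrak w$, restricted to $t\notin\cT$. It remains to prove \eqref{light} for $\mathfrak w_s$-a.e. point. Put
\[
\bar\nu(t,r)=\limsup_{\lambda\to\infty}\sup_{b\ge r+1}\nu(y(r;b)).
\]
By Lemma \ref{lem flux}, $\Phi\ge w/(2\nu)-1$. Hence \eqref{cont}, \eqref{keyrad} and Fatou's lemma give $\int_{t<T}\chi\,r^{N-1}\bar\nu^{-1}\,d\mathfrak w_s\le C\gamma(R)$ for all large $R$. Therefore $\bar\nu=\infty$ $\mathfrak w_s$-a.e. If $\lambda$ and $\nu_0=\nu(y(r))$ are large, then \eqref{nu} gives $\int_r^{r+h}\kappa\ell\le C/\nu_0$ for $h=1/\kappa(r)$. As in Lemma \ref{lem seg}, this implies $h^{-1}|\psi(t,r+h)-\psi(t,r)|\ge1-C\nu_0^{-1/2}$. So $\bar\nu=\infty$ implies \eqref{light}. The set where \eqref{light} holds is null because $|v|<1$ a.e.
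\end{proof}

\subsection{Normalized solutions and their stability}

\begin{proof}[Proof of Theorem \ref{thmC}]
Every solution of \eqref{stat} has the first integral $w-1=\frac\mu2u^2-\frac1p|u|^p$. Up to sign and translations, it is therefore the positive even function $u_\alpha$ with maximum $\alpha>0$ determined by
\begin{gather*}
\mu(\alpha)=\tfrac2p\alpha^{p-2},\qquad|u_\alpha'|=1/k(U_\alpha(u_\alpha)),\\
U_\alpha(s)=\tfrac1p(\alpha^{p-2}s^2-s^p),\qquad k(U)=\frac{1+U}{\sqrt{U^2+2U}} .
\end{gather*}
Half of its mass is
\[
c(\alpha)=\int_0^\alpha s^2k(U_\alpha(s))\,ds=\alpha^3\int_0^1\tau^2k\Big(\frac{\alpha^p(\tau^2-\tau^p)}p\Big)d\tau .
\]
The derivative of $Uk'(U)/k(U)$ is $(1+U)^{-2}-(2+U)^{-2}>0$. Hence $\log c$ is strictly convex in $\log\alpha$. Since $k\ge\max\{1,(2U)^{-1/2}\}$ and $p>6$, $c(\alpha)\to\infty$ both as $\alpha\to0$ and as $\alpha\to\infty$. This proves the count, with $c_*=\min c$.

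Let $m^2>c_*$, and let $\alpha_+$ be the larger root of $c(\alpha)=m^2$. Put $\mathsf a(\alpha)=2\int_0^\alpha\sqrt{U_\alpha^2+2U_\alpha}\,ds$. Then $\mathsf a'=c\,\mu'$. So $\mathsf b(\alpha):=\mathsf a(\alpha)-\mu(\alpha)m^2$, which is the function $b_m$ of \cite{MZ} in the variable $\alpha$, has a strict local minimum at $\alpha_+$.

Young's inequality gives $j(\xi)+U\ge|\xi|\sqrt{U^2+2U}$ for $U\ge0$, with equality only if $|\xi|=1/k(U)$. Hence every $\phi\in\D$ with $\|\phi\|_\infty=\alpha>0$ satisfies
\begin{equation}\label{young}
\cE(\phi)+\frac{\mu(\alpha)}2\|\phi\|_2^2=\int_\R\big(j(\phi')+U_\alpha(|\phi|)\big)dx\ge\mathsf a(\alpha),
\end{equation}
with equality for $u_\alpha$.

Let $\psi_n$ be admissible solutions with $\psi_n(0)\to u_{\alpha_+}$ in $H^1$, and let $t_n\ge0$. Then $\|\psi_n(t)\|_2^2\to2m^2$ and $\cE(\psi_n(t))\le\mathsf b(\alpha_+)+o(1)$, uniformly in $t$. The map $t\mapsto\|\psi_n(t)\|_\infty$ is continuous by \eqref{sup}. By \eqref{young} and the strict local minimality, it converges to $\alpha_+$ uniformly in $t$.

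Let $\phi_n$ be $\psi_n(t_n)$, translated and multiplied by a phase so that $\phi_n(0)=\|\phi_n\|_\infty$. Along a subsequence, $\phi_n\to\phi$ weakly in $H^1$ and locally uniformly, with $\phi(0)=\|\phi\|_\infty=\alpha_+$ and $\|\phi\|_2^2\le2m^2$. The integrand in \eqref{young} is nonnegative and convex in $\phi'$, so $\phi$ gives equality in \eqref{young}. Thus $|\phi|$ is monotone on both half-lines, and $|\phi'|=\big||\phi|'\big|=1/k(U_{\alpha_+}(|\phi|))$ a.e. This means that $\phi$ is $u_{\alpha_+}$, possibly with an interval inserted on which it equals $\alpha_+$. Such an interval would make the mass larger than $2m^2$. Hence $\phi=u_{\alpha_+}$ and $\phi_n\to\phi$ in $L^2$.

The energy inequality now gives $\Psi(\phi_n)\to\Psi(\phi)$. Since $j(\xi)-\frac12|\xi|^2$ is convex and nonnegative, it follows that $\|\phi_n'\|_2\to\|\phi'\|_2$. So $\phi_n\to u_{\alpha_+}$ in $H^1$, which proves the stability.
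\end{proof}

\appendix
\section{Existence for the viscous problem}\label{app}

\begin{proof}[Proof of Lemma \ref{lem visc}]
Let $\mathcal V$ be the Hilbert space of fields $\tau\in L^2(\RN;\C^N)$ with $\dv\tau\in L^2$, which for $N\ge2$ are required to have the form $\tau(r)x/r$. They are curl-free, so $\|\nabla\tau\|_2=\|\dv\tau\|_2$. The map $A^{-1}(\tau)=\tau/\sqrt{1+|\tau|^2}$ is monotone and Lipschitz, and $A^{-1}(\tau)\cdot\tau\ge\min\{|\tau|,|\tau|^2\}/\sqrt2$. Nash's inequality, applied to $(|\tau|-1)_+$, gives
\begin{equation}\label{nash}
\|\tau\|_{\mathcal V}\le C\big(1+\|\dv\tau\|_2+\langle A^{-1}(\tau),\tau\rangle_2\big).
\end{equation}

Fix a time step $h>0$ and put $\psi^0=\psi_0$. Given $\psi^n$, we look for $\tau\in\mathcal V$ such that
\[
\psi^{n+1}:=\psi^n+\frac h{\eps-i}\big(\dv\tau+g(\psi^n)\big)\qquad\text{satisfies}\qquad\nabla\psi^{n+1}=A^{-1}(\tau).
\]
This means that $\langle A^{-1}(\tau),\xi\rangle_2+\langle\psi^{n+1},\dv\xi\rangle_2=0$ for all $\xi\in\mathcal V$. Since $\Re(\eps-i)^{-1}>0$, the left-hand side defines a continuous monotone operator from $\mathcal V$ to $\mathcal V^*$. By \eqref{nash}, its value at $\xi=\tau$ is positive when $\|\tau\|_{\mathcal V}$ is large. The Browder--Minty theorem gives a solution $\tau=\tau^{n+1}$.

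By the convexity of $j$,
\[
\frac\eps h\|\psi^{n+1}-\psi^n\|_2^2+\Psi(\psi^{n+1})-\Psi(\psi^n)\le\langle g(\psi^n),\psi^{n+1}-\psi^n\rangle_2 .
\]
As $g$ is Lipschitz, Gronwall's lemma bounds the piecewise affine interpolants $\psi_h$ in $H^1(0,T;L^2)\cap L^\infty(0,T;H^1)$, uniformly in $h$. Hence the piecewise constant interpolants $\tau_h$ have $\dv\tau_h$ bounded in $L^2(0,T;L^2)$. Since $\langle A^{-1}(\tau^n),\tau^n\rangle_2=-\langle\dv\tau^n,\psi^n\rangle_2$, estimate \eqref{nash} bounds $\tau_h$ in $L^2(0,T;\mathcal V)$.

Along a sequence $h\to0$, $\psi_h\to\psi$ in $\mathcal C([0,T];L^2_{\rm loc})$ and $\tau_h\rightharpoonup\tau$, for every $T$. Moreover, $(\eps-i)\psi_t=\dv\tau+g(\psi)$. For a cutoff $\phi\ge0$, an integration by parts shows that $\iint\phi\,\tau_h\cdot A^{-1}(\tau_h)\to\iint\phi\,\tau\cdot\nabla\psi$. Minty's argument then gives $\nabla\psi=A^{-1}(\tau)$, that is, $\tau=A(\nabla\psi)$.

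Finally, $-\dv\tau$ belongs to the subdifferential of $\Psi$ in $L^2$. By the chain rule for convex functionals \cite[Lemme 3.3]{Br}, $\Psi(\psi(t))$ is absolutely continuous with derivative $-\langle\dv\tau,\psi_t\rangle_2$. This gives the energy identity.
\end{proof}

\end{document}
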